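\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Luni}{\mathcal{L}^2_{uni}}
\newcommand{\Ls}{\mathcal{L}^2_{s,\eta}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Decoupled mild solutions of path-dependent PDEs and IPDEs:
a short proof by means and covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
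\maketitle

{\bf Abstract.}
We give a short proof of a theorem of Barrasso and Russo: a semilinear
path-dependent (integro) PDE has exactly one {\it decoupled mild solution},
and both components $(Y,Z)$ of the associated {\it identification problem}
are represented by BSDEs driven by a cadlag martingale.
The two equations of that problem say that $Y$ is the mean of a certain random
variable and that the potential of $Z$ is its covariance with the driving
martingale. Differentiating the covariance gives a formula for $Z$ which does
not involve the initial condition. One contraction then solves the analytical
problem and all the BSDEs together. Additive functionals, functional It\^o
calculus and existence theorems for BSDEs are not used, and the coefficients
need not be continuous.

\bigskip
{\bf MSC 2020} Classification. 60H30; 60H10; 60G44; 35D99.

\section{Introduction}

This note is about the terminal value problem
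\begin{equation}\label{IPDE}
AY+f(\cdot,\cdot,Y,\Gamma(X,Y))=0\ \text{ on }[0,T]\times\Omega,
\qquad Y_T=\xi,
\end{equation}
on the space $\Omega$ of cadlag paths in $\R^d$. Here $X$ is the canonical
process, $\Gamma(X,Y):=A(XY)-X\,AY-Y\,AX$, and
\begin{align*}
(AY)_t(\omega):={}&DY_t(\omega)+\beta_t(\omega)\cdot\nabla Y_t(\omega)
+\tfrac12 Tr(\sigma\sigma^{\intercal}\nabla^2Y)_t(\omega)\\
&+\int\Big(Y_t\big(\omega+\gamma_t(\omega,y)\mathbf 1_{[t,\infty[}\big)
-Y_t(\omega)-\gamma_t(\omega,y)\cdot\nabla Y_t(\omega)\Big)F(dy),
\end{align*}
with $D,\nabla$ the derivatives of Dupire \cite{dupire}.
Let $\P^{s,\eta}$ be the law of the SDE with coefficients
$\beta,\sigma,\gamma$ started at time $s$ from the path $\eta$.
Barrasso and Russo \cite{BR} introduce a second unknown $Z$, standing for
$\Gamma(X,Y)$, and write the equations satisfied by $Y$ and by $XY$ in mild
form. The resulting system, recalled in Definition \ref{DefIP}, is their
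{\it identification problem}. It involves $A$ only through the laws
$\P^{s,\eta}$ and the identity $AX=\beta$. The main result of \cite{BR},
Theorem 5.32 in the version of April 2018, says that the system has a unique
solution $(Y,Z)$, and that this single couple of functionals describes the
solution of a BSDE under every $\P^{s,\eta}$.

The central difficulty is that, under each $\P^{s,\eta}$, the BSDE yields $Z$
as the density of an angular bracket, hence only almost everywhere, while
these uncountably many laws may be mutually singular. In \cite{BR} the
densities are put together by the theory of path-dependent additive
functionals of \cite{BRmp}, which constructs in turn a quadratic variation, an
angular bracket and a density that do not depend on the law. The proof also
draws on the BSDE theory of \cite{BRmart}, on two semimartingale product
computations, on the functional It\^o formula, and on the weak continuity of
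$(s,\eta)\mapsto\P^{s,\eta}$.

We proceed differently. Put
\[
g:=f(\cdot,\cdot,Y,Z),\qquad H_s:=\xi+\int_s^Tg_r\,dr,\qquad
N_{t,u}:=X_u-X_t-\int_t^u\beta_r\,dr.
\]
By Fubini's theorem, the identification problem can be rewritten as
\begin{equation}\label{MeanCov}
Y_s(\eta)=\E^{s,\eta}[H_s],\qquad
\E^{s,\eta}\int_s^TZ_r\,dr=\E^{s,\eta}[H_sN_{s,T}].
\end{equation}
For a given $g$, Lebesgue's differentiation theorem solves the second equation:
\begin{equation}\label{Zformula}
Z_t(\omega)=\lim_{n\to\infty}n\,\E^{t,\omega}\big[H_tN_{t,(t+1/n)\wedge T}\big].
\end{equation}
The right-hand side does not refer to $(s,\eta)$, so nothing is left to put
together. It remains to find $g$, and $g$ is the fixed point of a contraction.
We obtain in this way the whole main theorem of \cite{BR}, without its
continuity assumption on $\beta,\sigma,\gamma$ (Theorem \ref{Main}), and also
the abstract Theorem 4.19 of \cite{BR} (Theorem \ref{Abstract}).
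No result of \cite{BR,BRmp,BRmart} is used. We rely only on textbook facts:
the $L^2$ theory of martingales, the Lebesgue and Hardy--Littlewood theorems,
the Borel graph theorem, and the equivalence between SDEs and martingale
problems.

Nonlinear BSDEs go back to \cite{PP}. In the Markovian Brownian case,
\cite{EPQ} writes $Z$ as a Borel function of the state by following the Picard
iterations and applying at each step the results of \cite{CJPS} on additive
functionals; \cite{BRmart,BR} follow the same pattern. Decoupled mild solutions
were later studied for Gaussian forward processes in \cite{BRgauss}, and mild
solutions for nonlinearities without gradient term appear in \cite{KS}.
For non-dominated control problems, \cite{PRS} proves that BSDE solutions are
measurable in the underlying law, building on \cite{NN}. We know of no proof of
the theorem of \cite{BR} other than the original one.

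The individual devices used below are not new. Recovering a density from
conditional difference quotients is the idea behind Meyer's approximate
Laplacians; see \cite{AF} and \cite{Leo}. For fixed $n$, expressions like
\eqref{Zformula} define $Z$ in numerical schemes \cite{BT,Zhang}. Solving a
BSDE through conditional expectations and a fixed point on its drift is in the
spirit of \cite{EH,LLQ}. Taking a pointwise limit of Picard iterates is done in
\cite{EPQ,BR}. Proposition \ref{Class} is the argument of Stroock and Varadhan
\cite[Chapter 6]{SV}, which \cite{BRmp} also uses, for a fixed initial time.
Our contribution is the reduction \eqref{MeanCov} and the observation that
\eqref{Zformula} can take the place of the theory of additive functionals.

Section \ref{SNot} fixes the notations and Section \ref{STools} contains two
preliminary lemmas. In Section \ref{SAbs} we solve the BSDEs and the
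identification problem in an abstract setting. Section \ref{SIPDE} checks that
path-dependent SDEs fit that setting and concludes. The Appendix is needed only
for the abstract theorem of \cite{BR}.

\section{Vocabulary and notations}\label{SNot}

We fix $T>0$, an integer $d\ge1$, a Polish space $E$ and a continuous
non-decreasing function $V$ on $[0,T]$. For equation \eqref{IPDE} one takes
$E=\R^d$ and $V_t=t$.

The Skorokhod space $\Omega:=\mathbb D(\R_+,E)$ carries its Borel
$\sigma$-field $\F$, the canonical process $X$, and the filtrations
$\F^o_t:=\sigma(X_r,\,r\le t)$ and $\F_t:=\bigcap_{u>t}\F^o_u$.
We write $\omega^t:=\omega(\cdot\wedge t)$. A {\bf functional} is an
$(\F^o_t)$-progressively measurable process on $[0,T]$ or, equivalently, a
Borel function $\Phi$ on $[0,T]\times\Omega$ such that
$\Phi_t(\omega)=\Phi_t(\omega^t)$. An integral, expectation or limit that does
not exist as a finite quantity is set equal to $0$; this convention preserves
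measurability.

\section{Basic tools}\label{STools}

\subsection{Path-dependent canonical classes}

In Sections \ref{STools} and \ref{SAbs} we are given probability measures
$\P^{s,\eta}$ on $(\Omega,\F)$, indexed by $(s,\eta)\in[0,T]\times\Omega$, with
the following properties.

\begin{hypothesis}\label{HypClass}
For all $(s,\eta)$, $t\in[s,T]$ and $G\in\F$:
\begin{enumerate}
\item $\P^{s,\eta}(X^s=\eta^s)=1$;
\item $(r,\omega)\mapsto\P^{r,\omega}(G)$ is a functional;
\item $\P^{s,\eta}(G|\F_t)(\omega)=\P^{t,\omega}(G)$ for $\P^{s,\eta}$-almost
all $\omega$.
\end{enumerate}
\end{hypothesis}

By item 1, a functional $\Phi$ satisfies $\Phi_s=\Phi_s(\eta)$
$\P^{s,\eta}$-a.s. By item 2 and a monotone class argument,
$(t,\omega)\mapsto\E^{t,\omega}[h_t]$ is a functional for every Borel function
$h$ on $[0,T]\times\Omega$. Item 3 extends to $\P^{s,\eta}$-integrable random
variables and will be called the {\bf Markov property}.

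\begin{notation}
Under $\P^{s,\eta}$ we work on $[s,T]$, with the filtration $(\F_t)$ augmented
by the null sets. The abbreviation a.e.\ then refers to
$dV\otimes\P^{s,\eta}$, and $\Ls$ is the space of progressively measurable
processes $g$ with $\E^{s,\eta}\int_s^T|g_r|^2dV_r<\infty$.
We denote by $\Luni$ the space of functionals which belong to $\Ls$ for every
$(s,\eta)$. A property holds {\bf quasi surely} (q.s.) if it holds a.e.\ for
every $(s,\eta)$. When $(s,\eta)$ is fixed, $\E$ means $\E^{s,\eta}$.
\end{notation}

\subsection{The driving martingale}

We fix an $\R^d$-valued functional $\Psi$ and $b\in(\Luni)^d$, and set
\[
N_{t,u}:=\Psi_u-\Psi_t-\int_t^ub_r\,dV_r,\qquad 0\le t\le u\le T.
\]

\begin{hypothesis}\label{HypN}
There is $\kappa>0$ such that, for all $(s,\eta)$ and $u\in[s,T]$,
\[
\E^{s,\eta}[N_{s,u}]=0,\qquad \E^{s,\eta}|N_{s,u}|^2\le\kappa(V_u-V_s).
\]
\end{hypothesis}

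In particular $\sup_{u\in[s,T]}\E^{s,\eta}|\Psi_u|^2<\infty$. By the Markov
property, for $s\le t\le u\le T$,
\begin{equation}\label{Ncond}
\E^{s,\eta}[N_{t,u}|\F_t]=0,\qquad
\E^{s,\eta}\big[|N_{t,u}|^2\big|\F_t\big]\le\kappa(V_u-V_t).
\end{equation}
So $(N_{s,t})_{t\in[s,T]}$ is a square integrable $\P^{s,\eta}$-martingale.
Its cadlag version is denoted by $N^{s,\eta}$.

\begin{lemma}\label{Bracket}
Fix $(s,\eta)$ and a cadlag square integrable martingale $m$. Then
$\langle m,N^{s,\eta}\rangle=\int_s^\cdot z_r\,dV_r$ for some $z\in(\Ls)^d$, and
for $s\le t\le u\le T$,
\begin{align}
\E\int_t^T|z_r|^2dV_r&\le\kappa d\;\E(m_T-m_t)^2,\label{Bound}\\
\E[m_TN_{t,u}|\F_t]&=\E\Big[\int_t^uz_r\,dV_r\Big|\F_t\Big].\label{Cov}
\end{align}
\end{lemma}

\begin{proof}
Let $N^i$ be a coordinate of $N^{s,\eta}$. By \eqref{Ncond},
$\kappa V-\langle N^i\rangle$ is a submartingale. Being predictable with finite
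variation, it is non-decreasing, by uniqueness of the Doob--Meyer
decomposition. Thus $d\langle N^i\rangle=a\,dV$ with $a$ predictable and
$0\le a\le\kappa$. The Kunita--Watanabe decomposition \cite{KW} writes $m$ as
$\int h\,dN^i$ plus a square integrable martingale strongly orthogonal to
$N^i$. Hence $z^i=ha$, and
\[
\E\int_t^T|z^i_r|^2dV_r\le\kappa\,\E\int_t^Th_r^2\,d\langle N^i\rangle_r
\le\kappa\,\E(m_T-m_t)^2.
\]
Identity \eqref{Cov} holds because $mN^i-\langle m,N^i\rangle$ is a martingale.
\end{proof}

For $t\in[0,T]$ and $n\ge1$ let $t_n:=\max\{u\le T:\ V_u\le V_t+1/n\}$, a
non-decreasing function of $t$. If $V_t\equiv t$, then $t_n=(t+1/n)\wedge T$.

\begin{lemma}\label{Diff}
Fix $(s,\eta)$ and $z\in\Ls$. For $dV$-almost every $t\in[s,T]$,
\[
n\,\E\Big[\int_t^{t_n}z_r\,dV_r\Big|\F_t\Big]\longrightarrow z_t
\qquad\P^{s,\eta}\text{-a.s.}
\]
\end{lemma}

\begin{proof}
Put $z^n_t:=n\int_t^{t_n}z_r\,dV_r$ and $z^*_t:=\sup_n|z^n_t|$. Along almost
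every path, Lebesgue's differentiation theorem and the Hardy--Littlewood
maximal inequality \cite[Chapter I, \S1]{Stein} give, with a universal $c_0$,
\begin{equation}\label{HL}
z^n_t\to z_t\ \text{ for $dV$-almost all }t,\qquad
\int_s^T(z^*_t)^2dV_t\le c_0\int_s^Tz_t^2\,dV_t.
\end{equation}
(For a general $V$, see Remark \ref{Clock}.) By Fubini's theorem, for
$dV$-almost every $t$ we have $z^n_t\to z_t$ a.s.\ and $\E(z^*_t)^2<\infty$.
Dominated convergence for conditional expectations then yields
$\E[z^n_t|\F_t]\to\E[z_t|\F_t]=z_t$ a.s.
\end{proof}

\section{BSDEs and the abstract identification problem}\label{SAbs}

Hypotheses \ref{HypClass} and \ref{HypN} remain in force, together with the
next one.

\begin{hypothesis}\label{HypData}
The random variable $\xi$ is $\F_T$-measurable and square integrable under
every $\P^{s,\eta}$. The function $f:[0,T]\times\Omega\times\R\times\R^d\to\R$
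is Borel, each $f(\cdot,\cdot,y,z)$ is a functional,
$f(\cdot,\cdot,0,0)\in\Luni$, and for some $K>0$,
\[
|f(t,\omega,y,z)-f(t,\omega,y',z')|\le K(|y-y'|+|z-z'|).
\]
\end{hypothesis}

\subsection{BSDEs under a fixed probability}

In this subsection $(s,\eta)$ is fixed. A solution of $BSDE^{s,\eta}(f,\xi)$ is
a couple of cadlag processes $(Y,M)$, where $Y\in\Ls$ and $M$ is a square
integrable martingale with $M_s=0$, such that a.s., for all $t\in[s,T]$,
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^Tf\Big(r,\cdot,Y_r,
\frac{d\langle M,N^{s,\eta}\rangle_r}{dV_r}\Big)dV_r-(M_T-M_t).
\end{equation}

\begin{notation}\label{Local}
For $g\in\Ls$, let $m^g$ be the cadlag martingale with terminal value
$\xi+\int_s^Tg_r\,dV_r$, and set
\[
y^g:=m^g-\int_s^\cdot g_r\,dV_r,\qquad
z^g:=\frac{d\langle m^g,N^{s,\eta}\rangle}{dV},\qquad
\Theta^{s,\eta}g:=f(\cdot,\cdot,y^g,z^g).
\]
By Lemma \ref{Bracket}, $\Theta^{s,\eta}$ maps $\Ls$ into itself.
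\end{notation}

\begin{proposition}\label{Contraction}
The map $\Theta^{s,\eta}$ is a strict contraction of $\Ls$ (modulo a.e.\
equality) for an equivalent norm. If $g$ is its fixed point, then
$(y^g,m^g-m^g_s)$ is the unique solution of $BSDE^{s,\eta}(f,\xi)$.
\end{proposition}

\begin{proof}
Take $g,g'\in\Ls$, denote differences by $\delta$, and let
$I_t:=\int_t^T|\delta g_r|\,dV_r$. We have
\[
\delta y_t=\E\Big[\int_t^T\delta g_r\,dV_r\Big|\F_t\Big],\qquad
\delta m_T-\delta m_t=\int_t^T\delta g_r\,dV_r-\delta y_t,
\]
so both variables have second moment at most $\E I_t^2$. Since $I$ is
non-increasing, \eqref{Bound} gives, with $c:=2K^2(V_T-V_0+\kappa d)$,
\[
\psi(t):=\E\int_t^T|\Theta^{s,\eta}g-\Theta^{s,\eta}g'|_r^2\,dV_r\le c\,\E I_t^2.
\]
For $\lambda>0$ let $\|g\|^2:=\E\int_s^Te^{2\lambda V_r}g_r^2\,dV_r$. By the
Cauchy--Schwarz inequality,
$I_t^2\le\lambda^{-1}e^{-\lambda V_t}\int_t^Te^{\lambda V_r}|\delta g_r|^2dV_r$.
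Using Fubini's theorem twice,
\begin{align*}
\|\Theta^{s,\eta}g-\Theta^{s,\eta}g'\|^2
&=e^{2\lambda V_s}\psi(s)+2\lambda\int_s^Te^{2\lambda V_t}\psi(t)\,dV_t\\
&\le\frac c\lambda\,\E\int_s^T
\Big(e^{\lambda V_s}+2\lambda\int_s^re^{\lambda V_t}dV_t\Big)
e^{\lambda V_r}|\delta g_r|^2dV_r
\le\frac{2c}\lambda\|\delta g\|^2.
\end{align*}
The choice $\lambda=8c$ proves the first assertion.

If $g$ is the fixed point, $(y^g,m^g-m^g_s)$ satisfies \eqref{BSDE} by
construction. Conversely, let $(Y,M)$ be a solution and let $g\in\Ls$ be the
integrand in \eqref{BSDE}. Then $Y+\int_s^\cdot g_r\,dV_r=Y_s+M$ is a
martingale with terminal value $\xi+\int_s^Tg_r\,dV_r$, so it equals $m^g$.
Hence $(Y,M)=(y^g,m^g-m^g_s)$ and $g=\Theta^{s,\eta}g$.
\end{proof}

\subsection{Decoupled mild solutions in the abstract setting}

The following definition is that of \cite{BR}, where $b$ is written $A\Psi$ and
$\E^{s,\eta}[\,\cdot\,]$ is written $P_s[\,\cdot\,](\eta)$.

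\begin{definition}\label{DefIP}
A couple $(Y,Z)\in\Luni\times(\Luni)^d$ solves the {\bf identification problem}
$IP(f,\xi)$ if, with $g:=f(\cdot,\cdot,Y,Z)$, for every
$(s,\eta)\in[0,T]\times\Omega$,
\begin{align}
Y_s(\eta)&=\E^{s,\eta}[\xi]+\int_s^T\E^{s,\eta}[g_r]\,dV_r,\label{IP1}\\
(Y\Psi)_s(\eta)&=\E^{s,\eta}[\xi\Psi_T]
-\int_s^T\E^{s,\eta}[Z_r+Y_rb_r-\Psi_rg_r]\,dV_r.\label{IP2}
\end{align}
A {\bf decoupled mild solution} is the first component of such a couple.
\end{definition}

\begin{notation}\label{Global}
For $g\in\Luni$ we set $H_t:=\xi+\int_t^Tg_r\,dV_r$ and define the functionals
\[
\cY^g_t(\omega):=\E^{t,\omega}[H_t],\qquad
\cZ^g_t(\omega):=\lim_{n\to\infty}n\,\E^{t,\omega}[H_tN_{t,t_n}].
\]
\end{notation}

The next lemma says that these two functionals represent the processes of
Notation \ref{Local} under all the laws at once.

\begin{lemma}\label{Agg}
Let $g\in\Luni$. Under every $\P^{s,\eta}$, $\cY^g$ is a version of $y^g$ on
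$[s,T]$ and $\cZ^g=z^g$ a.e. In particular $(\cY^g,\cZ^g)\in\Luni\times(\Luni)^d$.
\end{lemma}

\begin{proof}
Fix $(s,\eta)$ and $t\in[s,T]$. By the Markov property,
$\cY^g_t=\E[H_t|\F_t]=y^g_t$ a.s. The variable $m^g_T-H_t=\int_s^tg_r\,dV_r$ is
$\F_t$-measurable, so the Markov property, \eqref{Ncond} and \eqref{Cov} give
\[
\E^{t,\cdot}[H_tN_{t,t_n}]=\E[m^g_TN_{t,t_n}|\F_t]
=\E\Big[\int_t^{t_n}z^g_r\,dV_r\Big|\F_t\Big]\quad\text{a.s.}
\]
By Lemma \ref{Diff}, for $dV$-almost every $t$ the limit defining $\cZ^g_t$
exists a.s.\ and equals $z^g_t$. Both processes are jointly measurable, so they
agree a.e.
\end{proof}

\begin{lemma}\label{Equiv}
Let $(Y,Z)\in\Luni\times(\Luni)^d$ and $g:=f(\cdot,\cdot,Y,Z)$. Then $(Y,Z)$
solves $IP(f,\xi)$ if and only if $Y=\cY^g$ everywhere and $Z=\cZ^g$ q.s.
\end{lemma}

\begin{proof}
Note that $g\in\Luni$, and that \eqref{IP1} is the identity $Y=\cY^g$. Assume
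that it holds, fix $(s,\eta)$ and put $B_r:=\int_s^rb_u\,dV_u$. Every product
below has two square integrable factors, so Fubini's theorem applies.
Since $Y_r=\E[H_r|\F_r]$ and $\Psi_s$ is a.s.\ constant,
\begin{align*}
\E\int_s^TY_rb_r\,dV_r&=\E\int_s^TH_rb_r\,dV_r
=\E\Big[\xi B_T+\int_s^Tg_rB_r\,dV_r\Big],\\
(Y\Psi)_s(\eta)&=\E\Big[\xi\Psi_s+\int_s^Tg_r\Psi_s\,dV_r\Big].
\end{align*}
As $\Psi_r-\Psi_s-B_r=N_{s,r}$ is a martingale, \eqref{IP2} therefore reads
\[
\E\int_s^TZ_r\,dV_r=\E\Big[\xi N_{s,T}+\int_s^Tg_rN_{s,r}\,dV_r\Big]
=\E[H_sN_{s,T}].
\]
By \eqref{Cov} and Lemma \ref{Agg}, the last term is $\E\int_s^T\cZ^g_r\,dV_r$.
So, with $U:=Z-\cZ^g$, equation \eqref{IP2} says that
\[
\E^{s,\eta}\int_s^TU_r\,dV_r=0\quad\text{for all }(s,\eta).
\]
This holds if $U=0$ q.s. Conversely, if it holds, the Markov property gives
$\E^{s,\eta}[\int_t^TU_r\,dV_r|\F_t]=0$ for all $t\in[s,T]$. Hence
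$\E^{s,\eta}[\int_t^{t_n}U_r\,dV_r|\F_t]=0$, and $U=0$ a.e.\ by
Lemma \ref{Diff}.
\end{proof}

\begin{theorem}\label{Abstract}
Assume Hypotheses \ref{HypClass}, \ref{HypN} and \ref{HypData}.
\begin{enumerate}
\item $IP(f,\xi)$ has a solution $(Y,Z)$. Any other solution $(Y',Z')$
satisfies $Y'=Y$ everywhere and $Z'=Z$ q.s.
\item For every $(s,\eta)$, the unique solution $(Y^{s,\eta},M^{s,\eta})$ of
$BSDE^{s,\eta}(f,\xi)$ is such that $Y^{s,\eta}$ is a $\P^{s,\eta}$-version of
$Y$ on $[s,T]$, $Y^{s,\eta}_s=Y_s(\eta)$ a.s., and
$Z=d\langle M^{s,\eta},N^{s,\eta}\rangle/dV$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g\in\Luni$ put $\Theta g:=f(\cdot,\cdot,\cY^g,\cZ^g)\in\Luni$. By
Lemma \ref{Agg}, $\Theta g=\Theta^{s,\eta}g$ a.e.\ for every $(s,\eta)$.
Let $g^{s,\eta}$ be the fixed point of $\Theta^{s,\eta}$.

Define the functionals $g^0:=0$, $g^{k+1}:=\Theta g^k$ and $g:=\lim_kg^k$, the
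limit being pointwise. For each $(s,\eta)$, Proposition \ref{Contraction} shows
that $g^k\to g^{s,\eta}$ in $\Ls$ at a geometric rate, hence a.e. Thus
$g=g^{s,\eta}$ a.e.\ for each $(s,\eta)$; in particular $g\in\Luni$ and
$\Theta g=g$ q.s. Set $(Y,Z):=(\cY^g,\cZ^g)$. Then $f(\cdot,\cdot,Y,Z)=g$ q.s.
Changing $g$ within its q.s.\ class does not alter the expectations in
Notation \ref{Global}, so $(Y,Z)$ solves $IP(f,\xi)$ by Lemma \ref{Equiv}.
Item 2 follows from Lemma \ref{Agg} and Proposition \ref{Contraction}.

If $(Y',Z')$ is another solution and $g':=f(\cdot,\cdot,Y',Z')$, then
Lemma \ref{Equiv} gives $\Theta g'=g'$ q.s. So $g'=g^{s,\eta}=g$ a.e.\ for each
$(s,\eta)$. Consequently $Y'=\cY^{g'}=\cY^g=Y$ everywhere and
$Z'=\cZ^{g'}=\cZ^g=Z$ q.s.
\end{proof}

\section{Application to path-dependent PDEs and IPDEs}\label{SIPDE}

From now on $E=\R^d$ and $V_t=t$.

\subsection{Path-dependent SDEs with jumps}

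Let $F$ be a finite measure on $\R^d\setminus\{0\}$. Let $\beta$, $\sigma$ be
bounded $(\F^o_t)$-predictable processes with values in $\R^d$ and
$\R^{d\times d}$. Let $\gamma_t(\omega,y)\in\R^d$ be bounded and measurable for
the product of the predictable $\sigma$-field with $\mathcal B(\R^d)$.

\begin{definition}
A {\bf weak solution started at} $(s,\eta)$ is the law of a cadlag adapted
process $\tilde X$ such that $\tilde X^s=\eta^s$ and, for $t\ge s$,
\begin{equation}\label{SDE}
\tilde X_t=\eta(s)+\int_s^t\beta_r(\tilde X)\,dr+\int_s^t\sigma_r(\tilde X)\,dW_r
+\int_s^t\!\!\int\gamma_r(\tilde X,y)\,(p-q)(dr,dy),
\end{equation}
on some stochastic basis carrying a Brownian motion $W$ and a Poisson random
measure $p$ with compensator $q(dr,dy)=dr\,F(dy)$.
\end{definition}

\begin{hypothesis}\label{HypWP}
For each $(s,\eta)\in[0,T]\times\Omega$ there is exactly one weak solution
$\P^{s,\eta}$ started at $(s,\eta)$.
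\end{hypothesis}

For $\theta\in\R^d$ define
$L^\theta_t:=e^{i\theta\cdot X_t}-\int_0^te^{i\theta\cdot X_r}\ell_r(\theta)\,dr$,
where
\[
\ell_r(\theta):=i\theta\cdot\beta_r-\tfrac12|\sigma_r^{\intercal}\theta|^2
+\int\big(e^{i\theta\cdot\gamma_r(\cdot,y)}-1
-i\theta\cdot\gamma_r(\cdot,y)\big)F(dy).
\]
This is $(\F^o_t)$-adapted, right-continuous in $t$, continuous in $\theta$,
and bounded when $(t,\theta)$ stays bounded. We use the classical martingale
characterization of weak solutions, \cite[Theorems II.2.42 and III.2.26]{JS}
applied after time $s$:

\smallskip\noindent
{\it A probability $\P$ is a weak solution started at $(s,\eta)$ if and only if
$\P(X^s=\eta^s)=1$ and every $L^\theta$ is a $(\P,(\F_t))$-martingale on
$[s,\infty[$.}

\begin{proposition}\label{Class}
Hypothesis \ref{HypWP} implies Hypothesis \ref{HypClass}.
\end{proposition}

\begin{proof}
Item 1 is clear. For each rational $u\ge0$ choose a countable algebra
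$\mathcal C_u$ generating $\F^o_u$. Then $\P$ is a weak solution started at
$(s,\eta)$ if and only if
\begin{equation}\label{Count}
\P(X^s=\eta^s)=1\quad\text{and}\quad
\E^{\P}\big[(L^\theta_{v\vee s}-L^\theta_{u\vee s})\mathbf 1_G\big]=0
\end{equation}
for all $\theta\in\mathbb Q^d$, all rationals $0\le u<v$ and all
$G\in\mathcal C_u$. Indeed, these conditions are necessary. They extend to
$G\in\F^o_u$ by a monotone class argument, and to all $\theta$ by bounded
convergence. Letting $u,v$ decrease strictly to real times then gives the
martingale property for $(\F_t)$.

Each of the countably many conditions \eqref{Count} prescribes the value of
$\int h(s,\eta,\omega)\,\P(d\omega)$ for some bounded Borel $h$. So the graph of
$(s,\eta)\mapsto\P^{s,\eta}$ is Borel, the probability measures on $\Omega$
being given their Polish weak topology. A map between Polish spaces with a
Borel graph is Borel \cite[Theorem 14.12]{Kechris}. Since
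$\P^{s,\eta}=\P^{s,\eta^s}$, item 2 follows.

Finally let $t\in[s,T]$ and let $(\P_\omega)$ be a regular conditional
distribution of $\P^{s,\eta}$ given $\F_t$. As $X^t$ is $\F_t$-measurable with
values in a Polish space, $\P_\omega(X^t=\omega^t)=1$ for almost all $\omega$.
For $\theta,u,v,G$ as above we have $G\in\F_{u\vee t}$, hence
$\E^{s,\eta}[(L^\theta_{v\vee t}-L^\theta_{u\vee t})\mathbf 1_G|\F_t]=0$ a.s.
Thus, outside a single null set, $\P_\omega$ satisfies \eqref{Count} with
$(t,\omega)$ in place of $(s,\eta)$. By uniqueness $\P_\omega=\P^{t,\omega}$,
which is item 3.
\end{proof}

\subsection{Decoupled mild solutions of the (I)PDE}

We now take $\Psi:=X$ and $b:=AX=\beta$, so that $N^{s,\eta}$ is the martingale
part of $X$, denoted by $M[X]^{s,\eta}$ in \cite{BR}. With this choice,
Definition \ref{DefIP} defines the decoupled mild solutions of \eqref{IPDE}.
A function of $\omega$, or of $(t,\omega)$, has {\bf polynomial growth} if its
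absolute value is at most $C(1+\sup_{r\le T}|\omega(r)|^k)$ for some $C,k>0$.

\begin{theorem}\label{Main}
Assume Hypothesis \ref{HypWP}. Let $\xi$ be $\F_T$-measurable, and let $f$ be
Borel, progressively measurable for fixed $(y,z)$, and Lipschitz in $(y,z)$
uniformly in $(t,\omega)$. Suppose that $\xi$ and $f(\cdot,\cdot,0,0)$ have
polynomial growth.
\begin{enumerate}
\item $IP(f,\xi)$ has a solution $(Y,Z)\in\Luni\times(\Luni)^d$, where $Y$ is
unique everywhere and $Z$ is unique q.s.
\item $Y$ is the only decoupled mild solution of \eqref{IPDE}.
\item For every $(s,\eta)$, $BSDE^{s,\eta}(f,\xi)$ has a unique solution
$(Y^{s,\eta},M^{s,\eta})$. We have $Y_s(\eta)=Y^{s,\eta}_s$, the process
$Y^{s,\eta}$ is a $\P^{s,\eta}$-version of $Y$ on $[s,T]$, and
\[
Z_t=\frac{d\langle M^{s,\eta},M[X]^{s,\eta}\rangle_t}{dt}
\qquad dt\otimes\P^{s,\eta}\text{-a.e.}
\]
\end{enumerate}
\end{theorem}

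\begin{proof}
We check the assumptions of Theorem \ref{Abstract}. Hypothesis \ref{HypClass}
is Proposition \ref{Class}. Under $\P^{s,\eta}$, $N_{s,u}$ has the law of the
sum of the two stochastic integrals in \eqref{SDE} at time $u$. It is therefore
centered, with second moment at most
$(\|\sigma\|_\infty^2+\|\gamma\|_\infty^2F(\R^d))(u-s)$, where matrices carry
the Hilbert--Schmidt norm. This gives Hypothesis \ref{HypN}.

On $[s,T]$ the drift term of \eqref{SDE} is bounded, and the supremum of the
Brownian integral has all moments by the Burkholder--Davis--Gundy inequality.
The last integral is bounded by
$\|\gamma\|_\infty\big(p([0,T]\times\R^d)+TF(\R^d)\big)$, and
$p([0,T]\times\R^d)$ is a Poisson variable. Since $\eta$ is bounded on $[0,s]$,
$\sup_{r\le T}|X_r|$ has all moments under $\P^{s,\eta}$, and
Hypothesis \ref{HypData} follows from the polynomial growth.
\end{proof}

\begin{remark}
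In \cite{BR} the coefficients are, in addition, continuous in $\omega$ and zero
after time $T$. Neither property was used. When the second one holds, $\xi$ may
be any Borel function with polynomial growth, because it then agrees with
$\xi(X^T)$ a.s.\ under every $\P^{s,\eta}$. Note also that, by Lemmas
\ref{Agg} and \ref{Equiv}, the solution satisfies \eqref{Zformula} q.s.
\end{remark}

\appendix
\section{Appendix: general clocks and weak generators}

Neither of the following remarks is needed for Theorem \ref{Main}.

\begin{remark}\label{Clock}
For a general $V$, \eqref{HL} reduces to the case of Lebesgue measure. For
$v\in[V_s,V_T]$ let $\tau(v):=\min\{r\in[s,T]:V_r=v\}$ and
$\hat z(v):=z_{\tau(v)}$, and let $\hat z:=0$ elsewhere. The map $V$ carries
$dV$ to Lebesgue measure on $[V_s,V_T]$, and $z_t=\hat z(V_t)$ for $dV$-almost
all $t$. Since $V_{t_n}=(V_t+1/n)\wedge V_T$, we get
$z^n_t=n\int_{V_t}^{V_t+1/n}\hat z(v)\,dv$, and the classical theorems apply to
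$\hat z$.
\end{remark}

\begin{remark}
Theorem \ref{Abstract} contains Theorem 4.19 of \cite{BR}. There, Hypotheses
\ref{HypClass} and \ref{HypData} are assumed, and $A$ is a weak generator:
\[
\E^{s,\eta}[\Phi_u]=\Phi_s(\eta)+\E^{s,\eta}\int_s^u(A\Phi)_r\,dV_r
\]
for all $\Phi$ in its domain, with absolutely convergent expectations. The
domain contains $\Psi^i$ and $(\Psi^i)^2$, the functional $b^i:=A\Psi^i$ belongs
to $\Luni$, and $\Gamma^i:=A((\Psi^i)^2)-2\Psi^ib^i$ is bounded.

Let us check Hypothesis \ref{HypN}, dropping the index $i$. The variables
$N_{s,u}$ are centered and square integrable, so they form a martingale by the
Markov property. Write $\Psi_u=S_u+N_{s,u}$ with
$S_u:=\Psi_s+\int_s^ub_r\,dV_r$. Then
\[
S_u^2=\Psi_s^2+2\int_s^uS_rb_r\,dV_r,\qquad
\E[S_uN_{s,u}]=\E\int_s^uN_{s,r}b_r\,dV_r.
\]
Hence $\E\Psi_u^2=\Psi_s^2(\eta)+2\E\int_s^u\Psi_rb_r\,dV_r+\E N_{s,u}^2$.
Comparing with the weak generator identity for $\Phi=\Psi^2$, we find
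$\E N_{s,u}^2=\E\int_s^u\Gamma_r\,dV_r\le\|\Gamma\|_\infty(V_u-V_s)$.
\end{remark}

\end{document}
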